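# Deforming mean convex manifolds to codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^n$ be complete, with $\mathrm{Ric}\ge0$ and boundary mean curvature $H\ge n-1$. Kasue and Li proved that the distance $\rho$ to the boundary is at most $1$. We show that for $n\ge4$ the whole manifold deforms into an $(n-2)$-dimensional polyhedron, with each point $z$ moving at most $C_n(1-\rho(z))+\varepsilon$. For domains of inradius $R$ in manifolds of nonnegative sectional curvature, the optimal displacement bound is $\sqrt{R(2-R)}$. These results prove Gromov's conjecture on self-maps of mean convex domains for $n\ge 4$, with a dimension-free constant. We also prove, in all dimensions, his conjecture on manifolds with $\mathrm{Ric}\ge0$ and disconnected boundary.

## 1. Introduction

Throughout, $M$ is a connected, complete Riemannian $n$-manifold, $n\ge2$, with nonempty smooth boundary, and
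$$\mathrm{Ric}\ge0,\qquad H\ge n-1. \tag{1}$$
The case $H\ge(n-1)k$ follows by scaling. No compactness or bounded geometry is assumed. Put $\rho=d(\cdot,\partial M)$ and $R=\sup\rho$.

### Known results

The main theorem of Li [Li], obtained earlier by Kasue [K], says that $R\le1$, and that for compact $M$ equality holds only for the unit ball. It has been extended to weighted manifolds [Sa2] and metric measure spaces [BKMW]. Li's conjecture that uniform convexity of the boundary forces compactness was proved in [YZ].

The bound $R\le1$ is a codimension-one statement: $M$ retracts onto the cut locus of its boundary, with $z$ moving at most $1-\rho(z)$. On the other hand, compact $M$ has the homotopy type of an $(n-2)$-complex (see [Sha, Wu]), with no metric control. Gromov [Gr, §3] made the following conjectures.

* **Conjecture 2 of [Gr].** A domain in $\mathbb R^n$ with $H\ge n-1$ has a continuous self-map with $(n-2)$-dimensional image and displacement at most $\mathrm{const}_n$. The best expected constant is $1$.
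* **Conjecture 3 of [Gr].** If a manifold with $\mathrm{Ric}\ge0$ has disconnected boundary with $H\ge-\mu$, then no boundary component has $H\ge\mu+\varepsilon$.

Gromov proved a related sharp filling estimate for codimension-two cycles in $\mathbb R^n$ [Gr, §1]. Wang and Zhu [WZ] bounded the Urysohn $1$-width under (1) when $n=3$. Ge [Ge] proved the case $\mu=0$ of Conjecture 3 for Euclidean domains; see also Xue [X].

Codimension-two Urysohn width bounds under positive scalar curvature, pointwise or spectral, are announced in [O]. Since doubling converts mean convexity into scalar curvature, I claim no novelty for a bare width bound with a dimensional constant. Those results give maps to abstract complexes. The deformations below do not exist under scalar curvature hypotheses, as suitable warped metrics on $S^{n-1}\times[0,1]$ show.

### New results

A *polyhedron* means a subcomplex of a smooth triangulation. The first theorem has the same curvature hypotheses as Li's.

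**Theorem A.** There is a constant $C_n$ such that the following hold for every $M$ satisfying (1).

1. Every path with endpoints on $\partial M$ can be homotoped into $\partial M$, with endpoints fixed, within its own $C_n$-neighbourhood.
2. If $n\ge4$, then for every $\varepsilon>0$ there is a homotopy $h_t:M\to M$ from the identity to a map into an $(n-2)$-dimensional polyhedron, with
$$d(z,h_t(z))\le C_n\,(1-\rho(z))+\varepsilon\qquad\text{for all }z,t.$$

The Kasue–Li inequality, which we use in the proof, says just that the right side is always nonnegative.

Now suppose that $M$ is a closed domain in a complete $n$-manifold $X$ without boundary. Let $w(M)$ be the infimum of $\sup_{z,t}d_X(z,h_t(z))$ over homotopies $h_t:M\to X$ from the inclusion to a map into an $(n-2)$-dimensional polyhedron.

Write $\mathrm{Ric}_{n-2}\ge0$ if $\sum_{j=1}^{n-2}\sec(v,e_j)\ge0$ for all orthonormal $v,e_1,\dots,e_{n-2}$. This follows from $\sec\ge0$ and implies $\mathrm{Ric}\ge0$.

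**Theorem B.** Let $n\ge4$, let $X$ have $\mathrm{Ric}_{n-2}\ge0$, and let $M\subset X$ have $H\ge n-1$. Then
$$R\le w(M)\le\sqrt{R(2-R)}\le1 .$$
The function $\sqrt{R(2-R)}$ cannot be replaced by a continuous function that is smaller anywhere on $(0,1]$, even for $X=\mathbb R^n$. If the homotopy must stay in $M$, displacement $2\sqrt{R(2-R)}+\varepsilon$ can be achieved for every $\varepsilon>0$.

Thus the sharp bound $1$ holds for the larger invariant $w$. For compact $M$, equality again characterizes the unit ball, since $w=1$ forces $R=1$. The Urysohn $(n-2)$-width of $(M,d_X)$ is at most $2\sqrt{R(2-R)}$.

For $n\ge4$, Theorem B proves Conjecture 2 with any constant greater than $2$. If the image may leave the domain, it identifies the optimal constant as $1$. I do not obtain the constant $1$ for self-maps, or the deformation statements for $n=3$.

**Theorem C (Conjecture 3).** Let $N$ be a connected complete manifold of dimension $n\ge 2$ with $\mathrm{Ric}\ge0$. If $\partial N$ is the disjoint union of nonempty closed sets $\Sigma_1,\Sigma_2$, then
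$$\inf_{\Sigma_1}H+\inf_{\Sigma_2}H\le0 .$$

Section 2 proves a local, quantitative form of Theorem C. Section 3 reduces the deformation problem to a statement about pairs of paths to the boundary. Sections 4 and 5 prove that statement by minimizing over tripods.

We repeatedly use the following form of the second variation argument in [K, Li].

**Lemma 1.** Assume $\mathrm{Ric}\ge0$. Let $\alpha$ be a geodesic of length $a$ from an interior point $z$ that meets the boundary only at its end, and orthogonally. Then $\alpha$ belongs to a smooth family of paths from the points near $z$ to the boundary, whose length function $\hat a$ satisfies, at $z$,
$$|\nabla\hat a|=1,\qquad \mathrm{Hess}\,\hat a(\nabla\hat a,\cdot)=0,\qquad \Delta\hat a\le-H .$$
If $H\ge n-1$ and $a<1$, the family can instead be chosen with $\Delta\hat a\le-(n-1)/(1-a)$.

*Proof.* Let $s$ be arc length from the boundary. Use variation fields whose normal parts are $\varphi(s)$ times parallel fields, where $\varphi(a)=1$. The second variation of length depends only on the normal part, and its trace is at most $(n-1)\int_0^a\varphi'^2-H\varphi(0)^2$. Take $\varphi=1$ or $\varphi=(1-s)/(1-a)$. ∎

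## 2. A local Frankel theorem

The next lemma is a version of the Cheeger–Colding almost Pythagorean theorem. We follow their method [CC], but include the proof because we need a polynomial error.

**Lemma 2.** There are $C$ and $\kappa\in(0,1]$, depending only on $n$, with the following property. Let $B(o,1000)$ be a relatively compact ball, away from any boundary, on which $\mathrm{Ric}\ge0$. Let $a,b$ be $1$-Lipschitz functions on it with $|\nabla a|=1$ almost everywhere. Suppose that for constants $|m|\le1$ and $0<\eta\le1$,
$$\Delta a\le-m,\quad \Delta b\le m\quad\text{weakly},\qquad a+b\ge0,\qquad (a+b)(o)\le\eta .$$
Put $Q(p,q)=d(p,q)^2-(a(p)-a(q))^2$. If $p,y,z\in B(o,1)$ and $d(y,z)\le|a(y)-a(z)|+\eta$, then
$$|Q(p,y)-Q(p,z)|\le C\eta^\kappa .$$

*Proof.* Write $B_r=B(o,r)$, and write $\mathrm{av}$ for averages. We may assume $\eta$ is small. The symbol $\delta$ denotes a bound of the form $C\eta^\kappa$, where the positive dimensional constants may change from line to line. Besides Bishop–Gromov, we use these standard facts.

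* A superharmonic $f\ge0$ on $B_{2r}$ satisfies $(\mathrm{av}_{B_r}f^s)^{1/s}\le C\inf_{B_r}f$ for some $s(n)>0$ [SC].
* A subharmonic $f\ge0$ satisfies $\sup_{B_r}f\le C\,\mathrm{av}_{B_{2r}}f$ [SC].
* There is a cutoff $\chi$, equal to $1$ on $B_r$ and supported in $B_{2r}$, with $|\Delta\chi|\le Cr^{-2}$ [CC].
* For $f\ge0$, the average over $(p,q)\in B_r\times B_r$ of the integral of $f$ along the segment $pq$ is at most $Cr\,\mathrm{av}_{B_{2r}}f$. This is the segment inequality [CC].

The first fact, the Lipschitz bound and Bishop–Gromov give $a+b\le\delta$ on $B_{49}$. On a smooth domain between $B_{48}$ and $B_{49}$, solve $\Delta v=-m$ and $\Delta v'=m$ with boundary values $a$ and $b$. The maximum principle gives $v\le a$, $v'\le b$ and $v+v'\ge0$. Hence
$$0\le a-v\le a+b\le\delta .$$
Caccioppoli's inequality for the nonnegative subharmonic function $\delta-(a-v)$ gives $\mathrm{av}_{B_{24}}|\nabla a-\nabla v|^2\le\delta$. Thus $\mathrm{av}_{B_{24}}\big||\nabla v|^2-1\big|\le\delta$.

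Bochner's formula gives $\Delta(|\nabla v|^2-1)\ge2|\mathrm{Hess}\,v|^2$. The second and third facts now yield
$$|\nabla v|\le2\ \text{ on }B_{12},\qquad \mathrm{av}_{B_{12}}|\mathrm{Hess}\,v|\le\delta .$$

For $|t|\le2$, the flow $\phi_t$ of $\nabla v$ maps $B_2$ into $B_6$ and has Jacobian $e^{-mt}$. Define $Q_v$ like $Q$, with $v$ in place of $a$. For $p,q\in B_6$ with $q$ outside the cut locus of $p$, Taylor's formula along $pq$ gives
$$|\langle\nabla v,\nabla_qQ_v(p,q)\rangle|\le C\int_{pq}|\mathrm{Hess}\,v|+C\big||\nabla v|^2(q)-1\big| .$$
By the segment inequality, the function
$$J(p,q)=\int_{-2}^2\Big(\big|\partial_tQ_v(p,\phi_tq)\big|+\big||\nabla v|^2(\phi_tq)-1\big|\Big)dt$$
has average at most some $\delta_1=C\eta^\kappa$ on $B_2\times B_2$. Average over balls of radius $\delta_1^{1/(2n+1)}$ and use Bishop–Gromov. This gives points $p',y',z'$ within $\delta$ of $p,y,z$ such that $J(p',z')+J(y',z')\le\delta$.

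Let $z''=\phi_t(z')$ with $t=a(y)-a(z)$. Then $|v(z'')-v(y')|\le\delta$, and
$$Q_v(y',z'')=Q_v(y',z')+O(\delta)=Q(y,z)+O(\delta)=O(\delta).$$
So $d(y',z'')\le\delta$. Therefore
$$Q(p,y)=Q_v(p',z'')+O(\delta)=Q_v(p',z')+O(\delta)=Q(p,z)+O(\delta).\qquad∎$$

**Proposition 3.** There is $\ell_0=\ell_0(n)\in(0,1/10)$ with the following property. Let $N^n$ be connected, not necessarily complete, with $\mathrm{Ric}\ge0$. Let $\partial N$ be the disjoint union of nonempty closed sets $\Sigma_1,\Sigma_2$, with $H\ge\mu+1$ on $\Sigma_1$ and $H\ge-\mu$ on $\Sigma_2$. If $p\in\Sigma_1$ and $\bar B(p,1/5)$ is compact, then
$$d(p,\Sigma_2)>\frac{\ell_0}{1+|\mu|}.$$

The difficulty is that shortest paths in a thin region can run along the boundary, where Laplacian comparison fails. We use instead a minimizing chain of points, and show that it stays in the middle of the region.

*Proof.* Suppose the conclusion fails. Put $a=d(\cdot,\Sigma_1)$, $b=d(\cdot,\Sigma_2)$, $u=a+b>0$ and $\omega=\kappa/20$.

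**Step 1: choice of scale.** Take $\ell_0^\omega<1/10$. Then $d(p,\cdot)+u^\omega$ attains its minimum at a point $y_0\in B(p,1/10)$, and $\ell:=u(y_0)\le\ell_0/(1+|\mu|)$. Minimality gives $u^\omega\ge\ell^\omega-d(y_0,\cdot)$.

Divide all distances by $\ell$. Since $u^\omega\le1+\omega(u-1)$, in the new metric we have
$$u(y_0)=1,\qquad u\ge1-\theta\,d(y_0,\cdot),\qquad \theta=\ell^{1-\omega}/\omega. \tag{2}$$
Set
$$k=\lceil\ell^{-3\omega}\rceil,\qquad \eta=\theta k^2=O(\ell^{1-7\omega}),\qquad \Lambda=\frac{7n}{k^2\ell}.$$
Each of $k\ell$, $\eta$, $\Lambda\theta k^{3/2}$ and $k\eta^{\kappa/2}$ is bounded by a dimensional constant times a positive power of $\ell$. We take $\ell_0$ so that all four are as small as needed. In particular $\bar B(y_0,k)$ is compact, and $u\ge1-\eta/k$ on it.

Let $z\in B(y_0,k-2)$ satisfy $u(z)\le1+\eta$. Move $z$ along a shortest path to the farther of $\Sigma_1,\Sigma_2$ until $a=b$, and call the resulting point $z^*$. Along the way one of $a,b$ decreases at unit speed, and $u$ does not increase. Hence
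$$u(z^*)\le u(z),\qquad |a(z^*)-\tfrac12|\le\eta/2,\qquad d(z,z^*)\le|a(z)-a(z^*)|+2\eta. \tag{3}$$

**Step 2: a minimizing chain.** Fix $z_0=y_0^*$, so that $d(z_0,y_0)\le1$. Over all $z_1,\dots,z_k\in\bar B(y_0,k)$ with $|a(z_i)-\frac12|\le10^{-4}$, minimize
$$\mathcal F=S+\Lambda\sum_{i=1}^k(u(z_i)-1),\qquad S=\sum_{i=1}^kd(z_{i-1},z_i)^2 .$$
The constant chain shows that the minimum is at most $0$.

Since $d(z_i,y_0)\le1+\sqrt{kS}$, inequality (2) gives $S\le\Lambda k\theta(1+\sqrt{kS})$. Thus $S$ is as small as we wish, and $d(z_i,y_0)\le1+\sqrt k<k-4$. The terms $u(z_i)-1$ are at least $-\eta/k$ and have nonpositive sum, so $u(z_i)\le1+\eta$.

On $B(z_i,1/4)$ both $a$ and $b$ lie in $[1/5,4/5]$. A shortest path from a point of this ball to one of $\Sigma_1,\Sigma_2$ cannot meet the other, since $u\le4/5$ at a meeting point. Lemma 1 therefore gives
$$\Delta a\le-(\mu+1)\ell,\qquad \Delta b\le\mu\ell \tag{4}$$
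on this ball. These inequalities hold in the sense of smooth upper support functions, and hence weakly.

**Step 3: the constraints are inactive.** The points $z_{i-1},z_{i-1}^*,z_i,z_i^*$ lie in $B(z_i,1/4000)$. Rescale $B(z_i,1/4)$ to radius $1000$ and apply Lemma 2 twice, to the functions $a$ and $b-1+\eta$. Its hypotheses hold by (3), (4) and $|\mu|\ell\le1$. We obtain
$$d(z_{i-1}^*,z_i^*)^2\le d(z_{i-1},z_i)^2-(a(z_i)-a(z_{i-1}))^2+C\eta^\kappa .$$
The starred chain is a competitor, and its values of $u$ are no larger. By minimality,
$$\sum_i(a(z_i)-a(z_{i-1}))^2\le Ck\eta^\kappa .$$
So $|a(z_i)-\frac12|\le\eta+Ck\eta^{\kappa/2}<10^{-4}$. The chain is therefore an unconstrained local minimum.

**Step 4: second variation.** Join consecutive points by minimizing geodesics, which lie in the interior. Parallel transport an orthonormal frame $e_1,\dots,e_n$ along the resulting broken geodesic. For each $j$, move $z_i$ to $\exp_{z_i}(t\,\frac ik e_j)$.

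Bound each squared distance from above by the energy of the segment, varied with the linearly interpolated field. Since $\mathrm{Ric}\ge0$, each segment contributes at most $2n/k^2$ to the sum over $j$ of the second derivatives. Bound $u$ from above by the support functions in (4). Minimality gives
$$0\le\frac{2n}k-\Lambda\ell\sum_{i=1}^k\frac{i^2}{k^2}\le\frac{2n}k-\frac{7n}{3k}<0,$$
a contradiction. ∎

**Proof of Theorem C.** Suppose the sum of the infima is positive. After scaling, Proposition 3 applies at every $p\in\Sigma_1$. With $a,b,u$ as above, it follows that $D=\inf u>0$.

Choose $o$ with $a(o)=b(o)$ and
$$u(o)<D+\min\{D/4,\ D^2/(64n)\}.$$
On $\bar B(o,D/4)$ we have $0<a,b<D$. As in Step 2, $\Delta u\le-1$ there in the support sense. By Laplacian comparison, $u+d(o,\cdot)^2/(4n)$ has no interior minimum on this ball. But on the bounding sphere it is at least $D+D^2/(64n)$, which exceeds its value at $o$. ∎

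Call a path in $M$ with both ends on $\partial M$ a *chord*.

**Corollary 4.** Under (1), a chord of length at most $\ell_0$ starting at $p$ can be homotoped into $\partial M$, with fixed ends, inside $B(p,1/4)$.

*Proof.* Lift the chord to the universal cover $N$ of $B(p,1/4)$, starting at $\tilde p$. The ball $\bar B(\tilde p,1/5)$ is compact, by Arzelà–Ascoli and path lifting. Let $\Sigma_1$ be the component of $\partial N$ containing $\tilde p$. By Proposition 3 with $\mu=0$, the lift ends on $\Sigma_1$. Since $N$ is simply connected, the lift can be homotoped into $\Sigma_1$. ∎

## 3. Tripods and deformations

In Theorems A and B we may assume $R<1$. Indeed, $R\le1$ by [K, Li], and multiplying distances by a factor slightly less than $1$ preserves (1). We then let the factor tend to $1$.

In this section $(X,d)$ is one of the following: $M$ with its own distance, a complete ambient manifold, or $M$ with the ambient distance.

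Fix $R<R'<R_*\le1$ and a continuous function $\lambda:[0,R_*)\to(0,\infty)$ such that
$$\lambda(s)+s\ \text{ is nonincreasing.} \tag{5}$$
For $z\in M$ let $B_z\subset X$ be the open ball of radius $\lambda(\rho(z))$ about $z$. A *tether* is a path that starts at a point $z\in M$, called its *base*, and stays in $B_z$. Let $E_x$ be the space of tethers ending at $x$, with the uniform topology. Let $\partial E_x$ consist of those based on $\partial M$.

A *tripod at $x$* is a triple $(\sigma,\alpha,\beta)$ of rectifiable paths starting at a common centre $z\in M$. The path $\sigma$ runs in $X$ to $x$. The *legs* $\alpha,\beta$ run in $M$ to $\partial M$. Denote the three lengths by $r,a,b$, and put $\ell=\max(a,b)$. The tripod is *admissible* if $\ell<R_*$ and $r<\lambda(\ell)$.

From the point at arc length $s$ on a leg of an admissible tripod, go back to $z$ and then follow $\sigma$. This path is a tether, because $\rho\le\ell-s$ at its base and $r+s<\lambda(\ell-s)$ by (5). So the chord formed by the two legs lifts to a path in $E_x$ with ends in $\partial E_x$. Call an admissible tripod *essential* if this lift cannot be homotoped into $\partial E_x$ while its ends stay in $\partial E_x$.

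We need three elementary facts.

**(T1)** Being essential is unchanged by reparametrization, and is locally constant among admissible tripods in the uniform topology. To see this, interpolate between nearby tripods by short geodesics of an auxiliary metric that is a product near $\partial M$. The interpolation preserves $M$ and $\partial M$, and being a tether is an open condition.

**(T2)** If $(\sigma,\alpha,\beta)$ is essential and $\gamma$ is a third leg of length at most $\ell$, then $(\sigma,\alpha,\gamma)$ or $(\sigma,\gamma,\beta)$ is essential. This follows by concatenation.

**(T3)** If $a>b$, moving the centre a distance $t\le(a-b)/2$ along $\alpha$ changes the lengths to $(r+t,a-t,b+t)$. This preserves admissibility by (5), and preserves being essential by (T1).

Our goal is the following property.

> **(P)** No tripod with $r=0$ and $\ell\le R'$ is essential.

**Lemma 5.** Let $F(r,\ell)$ be continuous and strictly increasing in each variable on $[0,\infty)\times[0,R_*)$. Suppose that on $\{F\le F(0,R')\}$ we have $r<\lambda(\ell)$, and that $F$ strictly decreases there in the direction $(1,-1)$. If (P) fails at $x$, then $F$ has a minimizer among essential tripods at $x$. Every minimizer has $F\le F(0,R')$ and $a=b=\rho(z)>0$.

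*Proof.* Take a minimizing sequence with $F\le F(0,R')$. By Arzelà–Ascoli and lower semicontinuity of length, it subconverges to a tripod in this sublevel set. The limit is admissible, and it is essential by (T1).

By (T3), every minimizer has equal legs. If $\rho(z)<\ell$, then (T2) applied with a shortest leg produces a minimizer with unequal legs. Hence $\rho(z)=\ell$. Finally, a tripod with $\ell=0$ is not essential. ∎

**Proposition 6.** Suppose $n\ge4$ and (P) holds. For every $\varepsilon>0$ there is a homotopy $h_t:M\to X$ from the inclusion to a map into an $(n-2)$-dimensional polyhedron, with
$$d(z,h_t(z))\le\lambda(\rho(z))+5\varepsilon .$$

*Proof.* **Step 1: reduction to dimension $n-1$.** The cut distance of $\partial M$ is positive and continuous, and the cut locus $\mathrm{Cut}$ is closed and has measure zero [Sa1, §3]. Slide each point along its normal geodesic to the cut point. This deforms $M$ onto $\mathrm{Cut}$. The deformation is continuous because the normal exponential map, restricted to times up to the cut time, is a proper surjection that identifies only cut points.

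Triangulate $X$, with $M$ as a subcomplex. Let $\Gamma$ be the dual graph, obtained by joining the barycentre of each $n$-simplex to the barycentres of its facets. Its vertices are the barycentres of the $n$-simplices and the points of $\Gamma\cap\partial M$. Take the triangulation so fine that:

* every simplex has diameter less than $\varepsilon$;
* $\lambda\circ\rho$ oscillates by less than $\varepsilon$ on each simplex of $M$;
* the edges of $\Gamma$ in $M$ are shorter than $R'-R$;
* the $n$-simplices meeting $\mathrm{Cut}$ miss $\partial M$.

Let $Y$ be the union of the facets of the $n$-simplices that meet $\mathrm{Cut}$. In each such simplex, project radially from an interior point outside $\mathrm{Cut}$. This moves $\mathrm{Cut}$ into $Y$.

The space $X\setminus\Gamma$ deformation retracts to the $(n-2)$-skeleton, with each point staying in its simplex. It remains to move $Y$ off $\Gamma$.

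**Step 2: sweeping $\Gamma$ to the boundary.** For each vertex $v\in\Gamma\cap M$ choose a shortest path $\alpha_v$ to $\partial M$. Tethering its points back along $\alpha_v$ gives a path $\hat\alpha_v$ in $E_v$ from the constant tether to $\partial E_v$.

Let $e=vv'$ be an edge in $M$, and let $y\in e$. The path that follows $e$ from $y$ to $v'$ and then follows $\alpha_{v'}$ has length less than $R'$. It lifts to $E_y$ in the same way, continuously in $y$. For $y=v$, property (P) deforms this lift to $\hat\alpha_v$, keeping its initial point fixed and its final point in $\partial E_v$.

We thus obtain a continuous family of tethers $\Phi(\xi)$, for $\xi\in Z=(\Gamma\cap M)\times[0,1]$, with these properties:

* on a square $e\times[0,1]$, all tethers end on $e$;
* on a vertical side $v\times[0,1]$, the family is $\hat\alpha_v$;
* $\Phi(y,0)$ is constant at $y$, and $\Phi(y,1)$ is based on $\partial M$.

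Let $G(\xi)$ be the base of $\Phi(\xi)$. The map $G$ is proper, because $G(e\times[0,1])$ lies within $\lambda(0)$ of $e$.

Perturb $G$ slightly near $G^{-1}(Y)$ so that its squares and vertical sides are transverse to the simplices of $Y$. The bottom is already transverse and is kept fixed. Drag the initial parts of the tethers along with the perturbation. They remain tethers, by openness.

**Step 3: the obstruction is a coboundary.** For a simplex $\tau$ of $Y$, let $U_\tau$ be the component of $\bigcup_{z\in\tau}B_z$ containing $\tau$. These open sets increase with $\tau$. Put
$$\Pi_\tau=\pi_{n-1}(U_\tau,U_\tau\setminus\Gamma).$$
Since $n\ge4$, this group is abelian, and $\Gamma$ has codimension at least $3$. So $U_\tau\setminus\Gamma$ is connected and its inclusion in $U_\tau$ is an isomorphism on $\pi_1$. We may therefore base $\Pi_\tau$ on the contractible set $\tau$, and transport classes along arbitrary paths in $U_\tau$. An oriented $(n-1)$-simplex $\tau$ defines a class $[\tau]\in\Pi_\tau$.

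Suppose $\xi\in e\times[0,1]$ and $G(\xi)\in\tau$. Orient $e$, and choose an orientation $o$ of $M$ at $G(\xi)$. Transport $o$ along $\Phi(\xi)$, which is a path in $U_\tau$ from $\tau$ to $e$. At its end take a small $(n-1)$-disc transverse to $e$, oriented so that $(e,\text{disc})$ agrees with $o$. If the end is a vertex, first slide slightly into $e$. The disc and the path define a class
$$\mathfrak m(\xi,e,o)\in\Pi_\tau .$$
This class is locally constant in $\xi$, and changes sign when $e$ or $o$ is reversed.

If $\xi\in v\times[0,1]$, then $v$ is an interior vertex, and
$$\sum_{e\text{ leaving }v}\mathfrak m(\xi,e,o)=0. \tag{6}$$
Indeed, the sum is the class of a small sphere about $v$, and this sphere bounds a ball in $U_\tau$.

Let $\tau$ be an oriented $(n-1)$-simplex of $Y$. In each square, $G^{-1}(\tau)$ is a compact $1$-manifold. Give it the preimage orientation determined by $\tau$, $o$ and the product orientation of $e\times[0,1]$. Label its components by $\mathfrak m$. Reversing $e$ or $o$ reverses both the orientation and the label. So $G^{-1}(\tau)$ is a well-defined finite $1$-chain with coefficients in $\Pi_\tau$.

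In the same way, for an oriented $(n-2)$-simplex $\zeta$, the set $G^{-1}(\zeta)$ is a finite $0$-chain with coefficients in $\Pi_\zeta$. Let $c(\zeta)$ be the sum of its coefficients.

Up to universal signs, the boundary of the $1$-chain $G^{-1}(\tau)$ has three parts:

* the $0$-chain $G^{-1}(\partial\tau)$;
* points on vertical sides, which cancel by (6);
* the single bottom point $\Gamma\cap\tau$, with coefficient $[\tau]$.

The top contributes nothing, since $Y\cap\partial M=\emptyset$. The coefficients of a boundary sum to zero. After fixing the overall sign of $c$, we conclude that
$$[\tau]=\sum_{\zeta\subset\partial\tau}c(\zeta)\quad\text{in }\Pi_\tau, \tag{7}$$
where the faces carry the boundary orientation.

**Step 4: the homotopy.** Keep the $(n-3)$-skeleton of $Y$ fixed. Homotope each $(n-2)$-simplex $\zeta$, inside $U_\zeta$ and relative to its boundary, to a map into $U_\zeta\setminus\Gamma$. Choose this homotopy so that its track represents $-c(\zeta)$. Every class can be realized by such a track.

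For an $(n-1)$-simplex $\tau$, the disc $(\tau\times0)\cup(\partial\tau\times[0,1])$ then represents zero in $\Pi_\tau$, by (7) and the homotopy addition theorem. Hence the homotopy extends over $\tau$ inside $U_\tau$, and ends in $U_\tau\setminus\Gamma$.

Concatenate all these deformations. If $z$ first slides to $z_1\in\mathrm{Cut}$, its displacement never exceeds
$$\rho(z_1)-\rho(z)+\lambda(\rho(z_1))+5\varepsilon\le\lambda(\rho(z))+5\varepsilon,$$
by (5). ∎

## 4. Proof of Theorem A

Take $X=M$ with its own distance, $R_*=1$, and
$$c=\ell_0/4,\qquad K=64/c,\qquad \lambda(s)=4K(1-s),\qquad F=r+K\ell .$$
We prove (P). First observe:

> $(*)$ A tripod with $r\le K+2$ and $a+b\le\ell_0$ is not essential.

Indeed, Corollary 4 deforms its chord into $\partial M$ inside a ball $B(p,1/4)$ with $p\in\partial M$. Drag the tethers along. They stay in $\sigma\cup B(p,1/4)$, which has diameter less than $K+3$. Since $\lambda\circ\rho\ge3K$ on $B(p,1/4)$, they remain tethers.

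Suppose (P) fails. Lemma 5 gives an $F$-minimizing essential tripod $(\sigma,\alpha,\beta)$ with centre $z$ and $a=b=\rho(z)=\ell$. Put $A=1-\ell$ and $s=cA$. Then $r<KA$. By $(*)$ we have $\ell>\ell_0/2>s$.

Consider tripods whose path to $x$ consists of a path $\tau$ of length $t\le s$ from a new centre $z'$ to $z$, followed by $\sigma$. Let $a',b'$ be the lengths of their legs, and put
$$J=a'+b'+\frac{t^2}{8A}.$$
We have $a',b'\ge\rho(z')\ge\ell-s$. So $J\le2\ell$ implies $|a'-\ell|\le s$ and $|b'-\ell|\le s$. Such tripods are admissible, since
$$r+t<(K+1)A<\lambda(\ell+s).$$
The original tripod has $J=2\ell$. By compactness and (T1), $J$ attains a minimum, at most $2\ell$, among the essential tripods of this form.

The legs of this minimizer meet $\partial M$ only at their ends. Otherwise the part of a leg after its first contact would have length at most $2s\le\ell_0$. By $(*)$, deleting that part would leave an essential tripod with smaller $J$. By first variation, the legs are geodesics orthogonal to $\partial M$.

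Suppose $t<s$. Then $\tau$ is an interior geodesic, possibly constant. Vary $z'$, using Lemma 1 on the legs and the usual linear variation fields on $\tau$. The trace of the second variation of $J$ is at most
$$-\frac{2(n-1)}{A+s}+\frac{2n}{8A}<0,$$
which contradicts minimality.

Hence $t=s$, and $a'+b'\le2\ell-c^2A/8$. Equalize the legs by (T3), which moves the centre by at most $s$. The resulting essential tripod has
$$F\le r+2cA+K\Big(\ell-\frac{c^2A}{16}\Big)=r+K\ell-2cA .$$
This contradicts the choice of $(\sigma,\alpha,\beta)$, and proves (P).

Part 2 now follows from Proposition 6.

For part 1, approximate the path by a piecewise smooth one and cut it into pieces shorter than $R'-R$. Join the subdivision points to $\partial M$ by shortest paths. By (P), each resulting chord can be homotoped into $\partial M$ within distance $\lambda(0)=4K$ of a subdivision point. These homotopies fit together. Allowing for the approximation and the initial rescaling, $C_n=5K$ works in both parts. ∎

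## 5. Proof of Theorem B

### The upper bound

Let $X$ be the ambient manifold. Choose $m,R',\delta$ with $R<R'<1-m<1$ and $0<\delta<(1-R')^2-m^2$. Put
$$R_*=1-m,\qquad \lambda(s)=\sqrt{(1-s)^2-m^2},\qquad F=r^2-(1+\delta)(1-\ell)^2 .$$
Then $\lambda'\le-1$. If $F\le F(0,R')$, then
$$r^2\le(1-\ell)^2-(1-R')^2+\delta<\lambda(\ell)^2 .$$
In particular $r<1-\ell$, so $F$ decreases in the direction $(1,-1)$. Thus Lemma 5 applies.

Suppose (P) fails, and take a minimizing tripod with centre $z$. Its legs are shortest paths to $\partial M$, of length $\ell$, with initial unit vectors $u_1,u_2$. The path $\sigma$ is a geodesic of $X$, possibly constant.

Vary the legs as in the second part of Lemma 1, with length functions $\hat a_1,\hat a_2$. Put $f_i=\frac12(1-\hat a_i)^2$. At $z$,
$$\nabla f_i=(1-\ell)u_i,\qquad \mathrm{Hess}\,f_i=I+S_i,\qquad S_i(u_i,\cdot)=0,\qquad \mathrm{tr}\,S_i\ge0 .$$

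Parametrize $\sigma$ on $[0,1]$ with constant speed. Vary it by the fields $(1-t)V(t)$, with $V$ parallel, and let $q$ be half its energy as a function of the centre. At $z$ we have $\nabla q=-\sigma'(0)$ and $\mathrm{Hess}\,q=I-S_0$, where
$$S_0(V(0),V(0))=\int_0^1(1-t)^2\,\mathrm{Rm}(V,\sigma',\sigma',V)\,dt .$$
If $r=0$, then $S_0=0$. Otherwise $S_0$ annihilates $\nabla q$, has nonnegative trace, and has nonnegative trace on every $(n-2)$-plane orthogonal to $\nabla q$.

Put $g_i=q-(1+\delta)f_i$. By minimality and (T1), $\max(g_1,g_2)$ has a local minimum at $z$, where $g_1=g_2$. Hence, for some $\theta\in[0,1]$, the function $g=\theta g_1+(1-\theta)g_2$ is critical at $z$. That is,
$$\nabla q=(1+\delta)(1-\ell)\big(\theta u_1+(1-\theta)u_2\big). \tag{8}$$
Since $|\nabla q|=r<1-\ell$, we have $u_1\ne u_2$. So $\{g_1=g_2\}$ is a smooth hypersurface near $z$, with tangent space $W=(u_1-u_2)^\perp$. On this hypersurface $g$ has a local minimum at $z$. Therefore
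$$\mathrm{Hess}\,g=-\delta I-S_0-(1+\delta)\big(\theta S_1+(1-\theta)S_2\big)\ge0\quad\text{on }W. \tag{9}$$

Write $u_{1,2}=\cos\varphi\;e\pm\sin\varphi\;\nu$, with $e,\nu$ orthonormal and $0<\varphi\le\pi/2$. Complete $e$ to an orthonormal basis $e,e_1,\dots,e_{n-2}$ of $W$. Define the weighted trace
$$L(S)=\sum_{j=1}^{n-2}S(e_j,e_j)+\frac{S(e,e)}{\sin^2\varphi}.$$
Suppose $S$ annihilates a line in $\mathrm{span}(e,\nu)$ that makes an angle $\psi\le\varphi$ with $e$. Then
$$L(S)=t\,\mathrm{tr}\,S+(1-t)\sum_jS(e_j,e_j),\qquad t=\frac{\sin^2\psi}{\sin^2\varphi}\in[0,1].$$
For $S_1$ and $S_2$ this applies with $t=1$, so $L(S_i)\ge0$. By (8) it also applies to $S_0$, so $L(S_0)\ge0$. Thus $L(\mathrm{Hess}\,g)\le-\delta L(I)<0$, contradicting (9).

So (P) holds, and Proposition 6 gives $w(M)\le\lambda(0)=\sqrt{1-m^2}$. Letting $m\uparrow1-R$ gives $w(M)\le\sqrt{R(2-R)}$.

### Homotopies inside $M$

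By (P), any two paths of length at most $R'$ from $x$ to $\partial M$ are homotopic through paths in $M$ from $x$ to $\partial M$, all of whose points $y$ satisfy
$$d_X(y,x)<\lambda(\rho(y))\le\lambda(0).$$
Join each such $y$ to $x$ by going back along its own path. This route lies in $M$, within ambient distance less than $\lambda(\rho(y))+\lambda(0)$ of $y$.

Hence (P) holds for the space $(M,d_X)$ and the function $\lambda+\lambda(0)$. Proposition 6 gives a homotopy inside $M$ with displacement at most $2\lambda(0)+5\varepsilon$, as required.

### The lower bound

Let $h_t$ be a homotopy as in the definition of $w(M)$, with displacement at most $D<R$. It is a proper homotopy. Choose $y$ outside the polyhedron with $\rho(y)>D$. No $h_t(\partial M)$ contains $y$, so the mod $2$ degree of $h_t$ at $y$ is constant. It equals $1$ at $t=0$ and $0$ at $t=1$, a contradiction. Thus $w(M)\ge R$.

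### Sharpness

Consider the lens in $\mathbb R^n$ formed by intersecting the unit balls centred at $\pm(1-R)e_n$. Lenses also appear as barriers in [Gr, §1]. This lens has inradius $R$ and contains a flat $(n-1)$-disc of radius $\sqrt{R(2-R)}$. Rounding its rim gives smooth convex bodies, with all principal curvatures at least $1$, that converge to it.

Suppose a body contains a flat $(n-1)$-disc of radius $r$, and a map $h_1$ moves its points by at most $D<r$. Compose $h_1$ with orthogonal projection to the hyperplane of the disc. By degree theory, the image of the disc covers the concentric open disc of radius $r-D$. This is impossible if $h_1$ takes values in an $(n-2)$-dimensional polyhedron, whose projection has measure zero. Hence $w\ge r$.

So for the rounded lenses, the inradius tends to $R$ and $w$ tends to $\sqrt{R(2-R)}$. ∎

## References

[BKMW] A. Burtscher, C. Ketterer, R. McCann, E. Woolgar, *Inscribed radius bounds for lower Ricci bounded metric measure spaces with mean convex boundary*, arXiv:2005.07435.

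[CC] J. Cheeger, T. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996).

[Ge] J. Ge, *Unbounded mean convex domains in Euclidean space*, arXiv:2605.16802.

[Gr] M. Gromov, *Mean curvature in the light of scalar curvature*, Ann. Inst. Fourier 69 (2019), 3169–3194. Numbering as in arXiv:1812.09731.

[K] A. Kasue, *Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary*, J. Math. Soc. Japan 35 (1983).

[Li] M. Li, *A sharp comparison theorem for compact manifolds with mean convex boundary*, J. Geom. Anal. 24 (2014).

[O] OpenAI, *Positive scalar curvature and uniform codimension-two width* and *Spectral scalar curvature and uniform Urysohn width*, preprints (2026), github.com/openai/math.

[Sa1] Y. Sakurai, *Rigidity of manifolds with boundary under a lower Ricci curvature bound*, arXiv:1404.3845.

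[Sa2] Y. Sakurai, *Rigidity of manifolds with boundary under a lower Bakry–Émery Ricci curvature bound*, arXiv:1506.03223.

[SC] L. Saloff-Coste, *Uniformly elliptic operators on Riemannian manifolds*, J. Differential Geom. 36 (1992).

[Sha] J.-P. Sha, *p-convex Riemannian manifolds*, Invent. Math. 83 (1986).

[WZ] Z. Wang, B. Zhu, *Uryson width of three dimensional mean convex domain with non-negative Ricci curvature*, arXiv:2109.12715.

[Wu] H. Wu, *Manifolds of partially positive curvature*, Indiana Univ. Math. J. 36 (1987).

[X] H. Xue, *A Frankel type theorem in Euclidean and hyperbolic spaces*, arXiv:2605.19679.

[YZ] Z. Yan, X. Zhu, *Nonnegative Ricci curvature and uniformly convex boundary forces compactness*, arXiv:2605.31477.
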